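# A Short Proof That Inventory Balancing Is Robust to Inventory Shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inventory balancing offers each arriving consumer the best assortment under prices that are discounted as stock runs low. Feng, Niazadeh and Saberi (2025) bounded the competitive ratio of a batched version of this rule, for every concave penalty function, when sold units return after a fixed time and an adversary adds new ones. Their proof fits a dual solution to a batch-level linear program, after relabeling the inventory levels through an auxiliary "interval assignment problem."

We prove the same theorem, with the same constants, in about a page and with no linear program or relabeling. Each sale of the benchmark is charged to the sales that the algorithm made during the preceding usage duration. For a single unit of the benchmark these time windows are disjoint, and the formula for the ratio says that each window can pay its charge. The estimate inside a window uses an ordering observation that appears in Chowdhury (2026) for matching without replenishment.

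## 1. Introduction

In online assortment planning, a platform with limited stock decides which products to show to each consumer without knowing who comes next. A standard rule, descended from BALANCE (Kalyanasundaram and Pruhs 2000, Mehta et al. 2007), multiplies each price by a penalty $\Psi$ of the fraction of stock remaining and then acts greedily. Golrezaei, Nazerzadeh and Rusmevichientong (2014) bounded its competitive ratio for every increasing concave $\Psi$ when stock can only fall.

Feng, Niazadeh and Saberi (2025), henceforth FNS, let stock rise in two ways. Sold units return after a fixed duration (*endogenous shocks*), and an adversary supplies new units (*exogenous shocks*). Their main theorem gives a bound $\Gamma(\Psi,\gamma)$ of the same form for *Batched Inventory Balancing* (BIB), which groups new units into batches of size $\gamma$.

Their proof, the only one we know of, bounds the cost of a dual solution along runs of sales in which the inventory falls one unit at a time from full. When units return, the sales need not split into such runs. FNS therefore construct artificial inventory levels that do. This is their interval assignment problem, and solving it takes a separate algorithm, a reverse induction and a case analysis of predecessor links. This suggests a question.

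> *Can the full guarantee for BIB be read off the inventory levels that the algorithm actually sees?*

**Summary of contributions.** We show that it can. The proof in Section 4 has one lemma and invokes no outside result. It covers every concave penalty function, all finite inventories and adaptive adversaries. It also extends to order-preserving return times and gives a better guarantee under an approximate assortment oracle (Corollary 1).

**Analysis framework: surpluses & disjoint windows.** Call the difference between a price $r$ and its penalized value $R$ the *discount*. BIB is greedy for penalized prices, so at those prices it earns at least as much as the benchmark in expectation. It remains to pay for the discounts on the benchmark's sales.

To do so, give each sale of BIB a budget $r/\Gamma$, and call $r/\Gamma-R$ its *surplus*. A batch is discounted at time $t$ only because of the sales made from it during the last usage duration. The definition of $\Gamma$ implies that the surplus of those sales pays the discount once for every unit the batch answers for. The benchmark cannot sell a unit twice within one duration, so no unit claims the same surplus twice. The formula for $\Gamma$ is thus applied to one window at a time, and the whole sales history never has to be split into runs.

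**Origins of the ideas.** The closest earlier argument is that of Chowdhury (2026, Sections 4.1–4.2), for matching with reusable resources and fixed inventories. He divides each reward into two shares according to the true inventory level. His Lemma 6 observes that the $k$-th oldest busy unit was taken when at least $k-1$ units were busy. We use both ideas: in his setting, our split is his for the level function $1-\Gamma\Psi$, up to scaling. His analysis goes through LP duality and treats neither assortments nor exogenous shocks.

Splitting a fixed multiple of each reward is classical (Buchbinder et al. 2007, Devanur et al. 2013). Shifting units to the preceding batch is due to FNS. Comparing directly with the clairvoyant policy follows Goyal et al. (2020).

Two steps are added here. One reads the formula for $\Gamma$ as a lower bound on the surplus in a window, for every concave $\Psi$ and every batch. The other is the sample-path inequality (2), which replaces the linear program and its dual. Appendix A discusses other related work.

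## 2. Preliminaries

**Problem formulation.** The model is that of FNS. Product $i\in[n]$ has a price $r_i\ge0$, an initial inventory of $c_i\ge1$ units, and a usage duration $d_i\in\{1,2,\dots\}\cup\{\infty\}$. Let $c_0=\min_i c_i$. Each period $t\in[T]$ proceeds as follows.

1. Any unit of product $i$ sold in period $t-d_i$ returns, and $\xi_{i,t}\in\mathbb Z_{\ge0}$ new units of product $i$ arrive.
2. A consumer reveals her choice model $\phi_t$. The platform offers a set $S$ of in-stock products from a family $\mathcal S\subseteq2^{[n]}$.
3. She buys at most one unit, choosing $i\in S$ with probability $\phi_t(S,i)$, and pays its price.

**Assumption 1 (Substitutability & downward closure).** If $S\in\mathcal S$ and $j\in S$, then $S\setminus\{j\}\in\mathcal S$, and $\phi_t(S\setminus\{j\},i)\ge\phi_t(S,i)$ for all $i\in S\setminus\{j\}$.

**Competitive ratio analysis.** An adversary chooses the input $I=\{\phi_t,\xi_{i,t}\}$, possibly in response to the algorithm's history. A *clairvoyant* policy is told $I$ in advance but sees each random choice only when it is made. Let $\mathrm{OPT}(I)$ be the largest expected revenue of such a policy.

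**Definition 1.** An online algorithm with revenue $\mathrm{Rev}$ is *$\alpha$-competitive* if $\mathbb E[\mathrm{Rev}]\ge\alpha\,\mathbb E[\mathrm{OPT}(I)]$ for every horizon and every adversary.

In particular, this requires $\mathbb E[\mathrm{Rev}]\ge\alpha\,\mathrm{OPT}(I)$ for every fixed input.

**Oracle access.** Given prices $R\in\mathbb R_{\ge0}^n$, an oracle returns a maximizer of $\sum_{i\in S}R_i\phi_t(S,i)$ over $S\in\mathcal S$ with as few products as possible. By Assumption 1, this set contains no product with $R_i=0$.

## 3. The Algorithm: Batched Inventory Balancing

### 3.1. An Overview of the BIB Algorithm

BIB has two parameters: a positive integer $\gamma$, and a non-decreasing *penalty function* $\Psi:[0,1]\to[0,1]$ with $\Psi(0)=0$ and $\Psi(1)=1$.

The initial units of product $i$ form the batch $B_{i,1}$, which is *ready* from the start. New units fill $B_{i,2},B_{i,3},\dots$ in order of arrival, and each of these batches becomes ready when it has $\gamma$ units. A unit never changes batch.

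Let $\mathcal T_B$ be the set of periods in which BIB sells from batch $B$. For a ready batch $B$ of product $i$, define its *window* and *inventory level* at time $t$ by

$$
W_{B,t}=\{s\in\mathcal T_B:\ t-d_i<s<t\},\qquad f_{B,t}=1-\frac{|W_{B,t}|}{|B|}.
$$

The window lists the sales from $B$ whose units are still out. The *reduced price* of product $i$ is

$$
R_{i,t}=r_i\,\Psi\Big(\max_B f_{B,t}\Big),
$$

where $B$ ranges over the batches of $i$ that are ready at time $t$.

BIB offers the oracle's assortment for the reduced prices. If the consumer chooses $i$, she is served from a batch attaining the maximum above. That batch has a unit on hand because $R_{i,t}>0$.

### 3.2. Main Result: Competitive Ratio of BIB

**Theorem 1 (FNS, Theorem 1).** *For every concave penalty function $\Psi$ and every batch size $\gamma$, BIB is $\Gamma$-competitive, where $\Gamma=\min\{\Gamma_1,\Gamma_2\}$ and*

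$$
\Gamma_1=\inf_{x\in[0,\,1-1/c_0]}\ \frac{1-x}{\frac1{c_0}+\big(1+\frac{\gamma}{c_0}\big)\big(1-\Psi(x)\big)+\int_{x+1/c_0}^1\Psi(y)\,dy},
$$

$$
\Gamma_2=\inf_{x\in[0,\,1-1/\gamma]}\ \frac{1-x}{\frac1\gamma+1-\Psi(x)+\int_{x+1/\gamma}^1\Psi(y)\,dy}.
$$

FNS also assume that $\gamma\le c_0$ and that $\Psi$ is differentiable, and they write the infima as minima. Neither assumption is needed below.

### 3.3. Corollaries and Implications

As FNS note, the choices $\Psi(x)=(e-e^{1-x})/(e-1)$ and $\gamma=\Theta(\sqrt{c_0})$ make $\Gamma$ tend to the optimal value $1-1/e$ as $c_0\to\infty$. Our proof has two further consequences, verified in Appendix B.

**Corollary 1.** *Let $\Psi$, $\gamma$ and $\Gamma$ be as in Theorem 1.*

*(a) Suppose that a unit of product $i$ sold at time $t$ returns at time $\rho_i(t)>t$, where $\rho_i$ is a fixed non-decreasing function. Then BIB is still $\Gamma$-competitive.*

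*(b) Suppose that the oracle is only $\beta$-approximate, where $0<\beta\le1$, and that BIB drops products of reduced price zero from its answer. Then BIB is $(1/\Gamma+1/\beta-1)^{-1}$-competitive.*

The ratio in (b) is at least the ratio $\beta\Gamma$ stated by FNS, since $(1/\Gamma-1)(1/\beta-1)\ge0$.

## 4. Competitive Ratio Analysis: Proof of Theorem 1

**Overview of the analysis.** Section 4.1 makes one batch responsible for each unit. Section 4.2 derives the theorem from a lemma about a single window, and Section 4.3 proves that lemma.

### 4.1. The Benchmark and Its Units

Run BIB to the end of the horizon. Then run an optimal clairvoyant policy, the *benchmark*, on the realized input, with fresh randomness for the consumers' choices. Let $i_t$ and $i_t^*$ be the products sold in period $t$ in the two runs, and let $\mathrm{Rev}$ and $\mathrm{Rev}^*$ be the two revenues. We write $\varnothing$ for no sale and set $r_\varnothing=R_{\varnothing,t}=0$. Windows, levels and reduced prices always refer to the run of BIB.

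Define the *sponsor* of a unit in $B_{i,j}$ to be the batch $B_{i,\max\{j-1,1\}}$. Batches fill in order, so a unit's sponsor is ready from the moment the unit arrives. A batch $B$ sponsors at most $C_B$ units, where

$$
C_B=\begin{cases}c_i+\gamma&\text{if }B=B_{i,1},\\ \gamma&\text{if }B=B_{i,j}\text{ with }j\ge2.\end{cases}
$$

### 4.2. Competitive Ratio Analysis of BIB

We have $\Gamma>0$, because the ratios in Theorem 1 have bounded positive denominators and numerators bounded away from zero. Taking $x=1-1/\gamma$ in $\Gamma_2$ gives $\Gamma\le1$. Hence the *surplus*

$$
\sigma_t=\frac{r_{i_t}}{\Gamma}-R_{i_t,t}
$$

is non-negative in every period.

**Lemma 1 (Window lemma).** *If a batch $B$ of product $i$ is ready at time $t$, then*

$$
r_i-R_{i,t}\ \le\ \frac1{C_B}\sum_{s\in W_{B,t}}\sigma_s. \tag{1}
$$

*Proof of Theorem 1.*

[*Step i*] *Charging along a sample path.* Fix both runs. Let $u$ be a unit of product $i$ with sponsor $B$, and let $\mathcal T^*_u$ be the set of periods in which the benchmark sells $u$. Then

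$$
\sum_{t\in\mathcal T_u^*}(r_i-R_{i,t})
\ \overset{(a)}{\le}\ \frac1{C_B}\sum_{t\in\mathcal T_u^*}\ \sum_{s\in W_{B,t}}\sigma_s
\ \overset{(b)}{\le}\ \frac1{C_B}\sum_{s\in\mathcal T_B}\sigma_s .
$$

Inequality (a) is Lemma 1, which applies because $B$ is ready once $u$ has arrived. For (b), the periods in $\mathcal T_u^*$ are at least $d_i$ apart, so their windows are disjoint subsets of $\mathcal T_B$, and surpluses are non-negative.

Now sum over all units. Each batch $B$ occurs at most $C_B$ times and the sets $\mathcal T_B$ are disjoint, so $\sum_t(r_{i_t^*}-R_{i_t^*,t})\le\sum_t\sigma_t$. By the definition of $\sigma_t$, this reads

$$
\mathrm{Rev}^*-\frac{\mathrm{Rev}}{\Gamma}\ \le\ \sum_{t=1}^T\big(R_{i_t^*,t}-R_{i_t,t}\big). \tag{2}
$$

[*Step ii*] *Taking expectations.* Let $V_t=\max_{S\in\mathcal S}\sum_{i\in S}R_{i,t}\,\phi_t(S,i)$. BIB offers a maximizer, so conditioning on its history just before consumer $t$ chooses gives $\mathbb E[R_{i_t,t}]=\mathbb E[V_t]$.

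Next condition on the input, the entire run of BIB, and the benchmark's assortment $S_t^*$. The benchmark's run uses fresh randomness, so the conditional mean of $R_{i_t^*,t}$ is $\sum_{i\in S_t^*}R_{i,t}\,\phi_t(S_t^*,i)\le V_t$.

Every term on the right of (2) therefore has non-positive expectation. It follows that $\mathbb E[\mathrm{OPT}(I)]=\mathbb E[\mathrm{Rev}^*]\le\mathbb E[\mathrm{Rev}]/\Gamma$. ∎

### 4.3. The Window Lemma

*Proof of Lemma 1.* Let $b=|B|$. Set $(\varepsilon,\kappa)=(1/c_0,\ 1+\gamma/c_0)$ if $B=B_{i,1}$, and $(\varepsilon,\kappa)=(1/\gamma,\ 1)$ otherwise. In both cases $1/b\le\varepsilon$ and $C_B\le\kappa b$. Extend $\Psi$ by setting $\Psi(y)=1$ for $y>1$.

*(i) Rewriting the definition of $\Gamma$.* We claim that

$$
\kappa\big(1-\Psi(x)\big)\ \le\ \int_x^1\Big(\frac1\Gamma-\Psi(y+\varepsilon)\Big)\,dy\qquad\text{for all }x\in[0,1]. \tag{3}
$$

For $x\le1-\varepsilon$ we have $\int_x^1\Psi(y+\varepsilon)\,dy=\varepsilon+\int_{x+\varepsilon}^1\Psi(y)\,dy$. So (3) says that $\Gamma$ is at most the ratio at $x$ in $\Gamma_1$ or $\Gamma_2$, respectively, which is true by definition.

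On $[1-\varepsilon,1]$ the left side of (3) is convex and the right side is affine. The inequality holds at $1-\varepsilon$, and both sides vanish at $1$, so it holds in between.

*(ii) Summing over the window.* Write $W_{B,t}=\{s_1<\dots<s_m\}$. The intervals $J_k=[1-\frac kb,\ 1-\frac{k-1}b]$, for $k\in[m]$, tile $[f_{B,t},1]$. The units sold at $s_1,\dots,s_{k-1}$ are still out at time $t$, so they were out at time $s_k$. Hence

$$
f_{B,s_k}\le1-\frac{k-1}{b}\le y+\varepsilon\qquad\text{for all }y\in J_k. \tag{4}
$$

Therefore

$$
\begin{aligned}
\sum_{k=1}^m\sigma_{s_k}
&\overset{(a)}{=}r_i\sum_{k=1}^m\Big(\frac1\Gamma-\Psi(f_{B,s_k})\Big)
\overset{(b)}{\ge}r_i\,b\int_{f_{B,t}}^1\Big(\frac1\Gamma-\Psi(y+\varepsilon)\Big)dy\\
&\overset{(c)}{\ge}\kappa b\,r_i\big(1-\Psi(f_{B,t})\big)
\overset{(d)}{\ge}C_B\,(r_i-R_{i,t}).
\end{aligned}
$$

Equality (a) holds because BIB sells from a batch that determines the reduced price. Inequality (b) uses (4) and the monotonicity of $\Psi$ on each $J_k$, which has length $1/b$. Inequality (c) is (3). Inequality (d) uses $\kappa b\ge C_B$ and $r_i\Psi(f_{B,t})\le R_{i,t}\le r_i$, which holds because $B$ is ready. If $m=0$, every expression in the chain is zero. ∎

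## 5. Conclusion

**Summary & takeaways.** Each feature of the model enters the proof once. Exogenous shocks determine the numbers $C_B$. Fixed durations make the windows of one unit disjoint. Random choices and the adversary's adaptivity matter only when taking the expectation of (2). Concavity serves only to extend (3) to levels in $(1-1/c_0,1)$, which an initial batch can reach when $c_i>c_0$.

**Open problems & directions.** The argument does not cover negative shocks, where a batch can be discounted without any sale having produced a surplus. Nor does it cover returns that overtake one another, where the windows of a unit can overlap. Both belong to directions raised by FNS.

## References

Buchbinder N, Jain K, Naor J (2007). Online primal-dual algorithms for maximizing ad-auctions revenue. *Proc. ESA*.

Cheng Y (2026). Achieving $1-1/e$ in online matching with unit-capacity reusable resources. arXiv:2611.40846.

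Chowdhury P (2026). Optimal deterministic matching of reusable resources. arXiv:2612.01684.

Devanur NR, Jain K, Kleinberg RD (2013). Randomized primal-dual analysis of RANKING for online bipartite matching. *Proc. SODA*.

Ekbatani F, Feng Y, Kash I, Niazadeh R (2025). Online job assignment. arXiv:2506.06893.

Feng Y, Niazadeh R, Saberi A (2025). Robustness of online inventory balancing to inventory shocks. arXiv:2511.16044.

Golrezaei N, Nazerzadeh H, Rusmevichientong P (2014). Real-time optimization of personalized assortments. *Management Science* 60(6):1532–1551.

Gong XY, Goyal V, Iyengar GN, Simchi-Levi D, Udwani R, Wang S (2022). Online assortment optimization with reusable resources. *Management Science* 68(7):4772–4785.

Goundan PR, Schulz AS (2007). Revisiting the greedy approach to submodular set function maximization. Working paper, MIT.

Goyal V, Iyengar G, Udwani R (2020). Asymptotically optimal competitive ratio for online allocation of reusable resources. arXiv:2002.02430.

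Kalyanasundaram B, Pruhs KR (2000). An optimal deterministic algorithm for online $b$-matching. *Theoretical Computer Science* 233:319–325.

Kang S, Liu Z, Udwani R (2025). A black-box approach for exogenous replenishment in online resource allocation. arXiv:2507.14812.

Mehta A, Saberi A, Vazirani U, Vazirani V (2007). AdWords and generalized online matching. *Journal of the ACM* 54(5).

Niazadeh R, Udwani R (2026). Modern primal-dual frameworks for prior-free online resource allocation. arXiv:2606.15501.

## Appendix A. Further Related Work

For reusable resources with random durations, Gong et al. (2022) show that the myopic policy is $1/2$-competitive. Goyal et al. (2020) reach $1-1/e$ for large inventories with a different algorithm, and Niazadeh and Udwani (2026) give an exposition of their LP-free method. Viewing the benchmark as one schedule per unit, as in Step i, also underlies the configuration LP of Ekbatani et al. (2025).

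Kang et al. (2025) turn batching into a general reduction for exogenous replenishment. It takes as input a guarantee for the model without replenishment, and it leads to a different bound at finite inventories.

For matching without replenishment, Chowdhury (2026) optimizes the level function and obtains the best deterministic ratio, $1-(1+1/c_0)^{-c_0}$. Cheng (2026) obtains $1-1/e$ at unit capacities with a randomized algorithm, under a common duration or a first-in-first-out return order. The latter is the condition in Corollary 1(a). Corollary 1(b) parallels the familiar $\beta/(1+\beta)$ guarantee for greedy algorithms with an approximate oracle (Goundan and Schulz 2007).

## Appendix B. Proof of Corollary 1

(a) The sales from $B$ whose units are out at time $t$ now form the set $W_{B,t}=\{s\in\mathcal T_B:\ s<t<\rho_i(s)\}$. The proof of Lemma 1 is unchanged, so only the disjointness in Step i needs checking. Suppose that the benchmark sells the same unit at times $t<t'$, so that $\rho_i(t)\le t'$. Every $s\in W_{B,t}$ satisfies $\rho_i(s)\le\rho_i(t)\le t'$, and hence $s\notin W_{B,t'}$.

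(b) By Assumption 1, dropping products of reduced price zero does not lower the value of the oracle's answer. Thus $\mathbb E[R_{i_t,t}]\ge\beta\,\mathbb E[V_t]\ge\beta\,\mathbb E[R_{i_t^*,t}]$. The proof of (2) does not use how BIB selects its assortments, so

$$
\mathbb E[\mathrm{Rev}^*]-\frac{\mathbb E[\mathrm{Rev}]}{\Gamma}
\le\Big(\frac1\beta-1\Big)\sum_{t=1}^T\mathbb E[R_{i_t,t}]
\le\Big(\frac1\beta-1\Big)\mathbb E[\mathrm{Rev}].
$$

Rearranging gives the claim. ∎
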